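\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of the bound for CMC foliations]{A short proof of the mean curvature bound for CMC foliations}
\author{Claude}
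\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sampaio and Silva recently showed that the leaves of a codimension one CMC foliation of a complete manifold $M^{n+1}$ with $\sec_M\ge-K_0$ satisfy $|H|\le(n+1)\sqrt{K_0}$, confirming a conjecture of Meeks III, P\'erez, and Ros. We give a short proof. Integration by parts and H\"older's inequality bound the $L^p$ norms of $H$ for an exponential weight, and the theorem follows as $p\to\infty$. The argument gives $|H|\le\sqrt{K_0}+h(M)$, where $h(M)\le n\sqrt{K_0}$ is the volume entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $M^{n+1}$ is a connected complete Riemannian manifold, with $n\ge1$. A smooth codimension one foliation $\mathfrak F$ of $M$ is a \emph{CMC foliation} when the mean curvature is constant on each leaf; different leaves may have different constants. Given a local unit normal field $N$, we normalize the mean curvature by
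\begin{equation}\label{eq:H}
\divg N=-nH,
\end{equation}
so that $H$ is the average of the principal curvatures. Reversing $N$ changes the sign of $H$. Thus $|H|$ is a continuous function on $M$, whether or not $\mathfrak F$ is transversely orientable.

The following two conjectures are due to Meeks III, P\'erez, and Ros \cite[Remark 5.21 and Conjecture 5.1(2)]{MPR08}.

\begin{conjecture}\label{conj:weak}
There is a constant $C(n)$ such that $|H|\le C(n)$ for all CMC foliations of complete manifolds $M^{n+1}$ with $|\sec_M|\le1$.
\end{conjecture}

\begin{conjecture}\label{conj:sharp}
The constant $C(n)=1$ is admissible in Conjecture~\ref{conj:weak}.
\end{conjecture}

The same work settles Conjecture~\ref{conj:sharp} in $\mathbb H^3$, and Conjecture~\ref{conj:weak} for homogeneously regular manifolds with $n=3,4$ \cite[Corollary 5.10 and Theorem 5.23]{MPR08}. For $n=2$, Conjecture~\ref{conj:weak} follows from the curvature estimate in \cite[Theorem 1.3]{MPR16}. On a compact manifold, $\Ric_M\ge-nK_0$ already forces $|H|\le\sqrt{K_0}$; see Barbosa, Kenmotsu, and Oshikiri \cite[Theorem 3.1]{BKO} for $K_0=0$, and \cite[Theorem 5.8]{MPR08} in general. In 2026, Sampaio and Silva showed that CMC foliations of $\R^{n+1}$ are minimal \cite{SSa}. They then established Conjecture~\ref{conj:weak} in all dimensions, by proving that $\sec_M\ge-K_0$ implies $|H|\le(n+1)\sqrt{K_0}$ \cite[Theorem A]{SSb}.

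The purpose of this note is to give a simpler proof of this last theorem. We state it with an intermediate bound, which involves the volume entropy
\[
h(M):=\limsup_{R\to\infty}\frac1R\log\vol B_R(x_0),\qquad x_0\in M.
\]

\begin{thmA}
Suppose that $M^{n+1}$ is complete and $\sec_M\ge-K_0$, where $K_0\ge0$. Then every codimension one CMC foliation of $M$ satisfies
\[
|H|\le\sqrt{K_0}+h(M)\le(n+1)\sqrt{K_0}.
\]
In particular, all leaves are minimal when $\sec_M\ge0$.
\end{thmA}

\begin{corollary}
Conjecture~\ref{conj:weak} is true with $C(n)=n+1$, and Conjecture~\ref{conj:sharp} is true for manifolds of subexponential volume growth.
\end{corollary}

\begin{proof}
Take $K_0=1$ in Theorem~A. Subexponential growth means that $h(M)=0$.
\end{proof}

\subsection{Strategy and organization}
We start from the Euclidean argument of \cite{SSa}, and three ideas are taken from there: the vector field $V$ of Lemma~\ref{lem:V}, the removal of $\nabla_NN$ by a second integration by parts, and the use of H\"older's inequality to reach a quadratic inequality. That argument estimates one fixed power of $H$ and relies on polynomial volume growth. To handle exponential growth, the proof in \cite{SSb} truncates $H$, proves an a priori integral bound, and runs two nested iterations, one over the powers of a cutoff function and one over a sequence of radii. As in \cite{SSb}, we use the curvature hypothesis through Hessian, Ricci and volume bounds, but we need none of those steps.

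The new point is the choice of test function. We use $(1-a\rho/q)_+^q$, where $\rho$ is essentially the distance to a point and $q$ is independent of the power $p$ of $H$. The resulting estimate has a constant that does not depend on $q$. Letting $q\to\infty$ gives
\[
\int_M H^{p+2}e^{-a\rho}\le C\,c_p^{\,p+2}\qquad\text{for } a>h(M),
\]
where $C$ is independent of $p$ and the $c_p$ are explicit and convergent. Taking roots and letting $p\to\infty$ finishes the proof. The use of exponential weights to bring in the entropy is familiar from Brooks's spectral estimate \cite{Br}. The cut locus is handled by the well-known semiconcavity of the distance function \cite{MM,MMU}, which replaces the regularization carried out in \cite{SSb}.

Section~\ref{sec:prelim} contains two lemmas, and Section~\ref{sec:proof} deduces Theorem~A from them. Only textbook results are used without proof.

\section{Preliminaries}\label{sec:prelim}

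From now on we assume the hypotheses of Theorem~A and fix a number $k>\sqrt{K_0}$. Then $\sec_M\ge-k^2$ and $\Ric_M\ge-nk^2$. Integrals are taken with respect to the Riemannian measure unless another measure is indicated.

\subsection{Notation and identities}
Let $g=\langle\cdot,\cdot\rangle$ be the metric, and let $A$ be the restriction of $-\nabla N$ to the tangent spaces of the leaves. It is symmetric with trace $nH$, so $|A|^2\ge nH^2$. Put
\[
T:=\nabla_NN,\qquad P:=g-N\otimes N.
\]
The field $T$ is tangent to the leaves, and $P$ is the orthogonal projection onto them. The objects $T$, $P$, $H^2$ and $HN$ do not depend on the sign of $N$, so they are smooth on all of $M$. Since $H$ is constant on each leaf,
\begin{equation}\label{eq:cmc}
T(H)=0,\qquad P\,\nabla H=0.
\end{equation}

For any vector field $X$, the Ricci identity gives
\[
\divg(\nabla_XX)=X(\divg X)+\tr(\nabla X\circ\nabla X)+\Ric(X,X).
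\]
The endomorphism $\nabla N$ takes values in $N^\perp$, so $\tr(\nabla N\circ\nabla N)=|A|^2$. Taking $X=N$ and using \eqref{eq:H}, we recover the formula of \cite[Proposition 2.14]{BKO}:
\begin{equation}\label{eq:divT}
\divg T=|A|^2+\Ric(N,N)-nN(H).
\end{equation}
For a symmetric $2$-tensor $S$, write $\divg S:=\sum_i(\nabla_{e_i}S)e_i$, where $\{e_i\}$ is an orthonormal basis. Then
\begin{equation}\label{eq:divP}
\divg P=-(\divg N)N-\nabla_NN=nHN-T.
\end{equation}

\subsection{The distance function and the cutoff inequality}
Fix $x_0\in M$ and set
\[
r:=\dist(x_0,\cdot),\qquad \rho:=\frac1k\log\cosh(kr).
\]
The function $\rho$ is nonnegative and $1$-Lipschitz, and $r-k^{-1}\log2\le\rho\le r$. In particular, it is proper.

We recall that $\Cut(x_0)$ is a closed set of measure zero, that $r^2$ is smooth on its complement, and that the Hessian comparison theorem gives
\[
\Hess r\le k\coth(kr)\,(g-dr\otimes dr)\qquad\text{on }M\setminus(\Cut(x_0)\cup\{x_0\});
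\]
see \cite{Pet}. Hence $\rho$ is smooth on $M\setminus\Cut(x_0)$, and there
\begin{equation}\label{eq:hess}
\Hess\rho=\frac{k}{\cosh^2(kr)}\,dr\otimes dr+\tanh(kr)\Hess r\le kg,
\end{equation}
the inequality at $x_0$ following by continuity.

The next lemma is a form of the Hessian comparison in the sense of distributions, which is known \cite{MMU}. We include the short proof.

\begin{lemma}[cutoff inequality]\label{lem:cutoff}
Let $f\in C^2(\R)$ be convex, nonincreasing, and zero near $+\infty$, and let $\eta:=f(\rho)$. For every smooth positive semidefinite symmetric $2$-tensor $S$ on $M$,
\begin{equation}\label{eq:cutoff}
\int_M\langle\nabla\eta,\divg S\rangle\le k\int_M|f'(\rho)|\tr S.
\end{equation}
\end{lemma}

\begin{proof}
The function $\eta$ is Lipschitz with compact support, and its distributional Hessian is the functional $S\mapsto-\int_M\langle\nabla\eta,\divg S\rangle$. So we must show that the distribution
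\[
D:=\Hess\eta+k|f'(\rho)|\,g
\]
is positive semidefinite. By a partition of unity, this is a local question. Off $\Cut(x_0)$ it follows from \eqref{eq:hess}, because $\Hess\eta=f''(\rho)\,d\rho\otimes d\rho+f'(\rho)\Hess\rho$ with $f''\ge0\ge f'$.

Let $z\in\Cut(x_0)$. Choose $0<\delta<r(z)$ so small that $\dist$ is smooth on pairs of distinct points of $B_{2\delta}(z)$. Write $\eta=F(r)$, where $F$ is $C^2$ and nonincreasing on $[0,\infty)$. A minimizing geodesic from $x_0$ to a point $x\in B_{\delta/2}(z)$ crosses $\partial B_\delta(z)$. Together with the triangle inequality, this gives
\[
\eta(x)=\max_{y\in\partial B_\delta(z)}F\big(r(y)+\dist(y,x)\big),\qquad x\in B_{\delta/2}(z).
\]
In normal coordinates at $z$, the functions of $x$ on the right have second derivatives bounded uniformly in $y$. Thus, for some constant $C$, the function $\eta+C|x|^2$ is a maximum of convex functions, and so is convex. The second derivatives of a convex function form a positive semidefinite matrix of Radon measures \cite[\S6.3]{EG}. Since $(\Hess\eta)_{ij}=\partial_i\partial_j\eta-\Gamma_{ij}^l\partial_l\eta$ and $\nabla\eta$ is bounded, near $z$ the distribution $D$ is the sum of a positive semidefinite measure and a bounded tensor field. The bounded part gives no mass to the null set $\Cut(x_0)$. Hence the measure $D$ is positive semidefinite on $\Cut(x_0)$, as well as on its complement.
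\end{proof}

\subsection{The flow field}
For an even integer $p\ge n$, put
\[
\alpha_p:=1-\frac n{p+1}>0,\qquad \beta_p:=1+\frac1{p+1}.
\]
The field below is, up to normalization, that of \cite[Lemma 3.1]{SSa}.

\begin{lemma}\label{lem:V}
The smooth vector field $V:=H^pT+\frac n{p+1}H^{p+1}N$ on $M$ satisfies
\begin{align}
\divg V&\ge n\big(\alpha_pH^{p+2}-k^2H^p\big),\label{eq:divV}\\
V&=n\beta_pH^{p+1}N-\divg(H^pP).\label{eq:V}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:H}, \eqref{eq:cmc} and \eqref{eq:divT},
\begin{align*}
\divg(H^pT)&=H^p\big(|A|^2+\Ric(N,N)\big)-nH^pN(H),\\
\divg\Big(\frac n{p+1}H^{p+1}N\Big)&=nH^pN(H)-\frac{n^2}{p+1}H^{p+2}.
\end{align*}
Adding these and using $H^p\ge0$ and $|A|^2+\Ric(N,N)\ge n(H^2-k^2)$ gives \eqref{eq:divV}. By \eqref{eq:cmc} and \eqref{eq:divP}, $\divg(H^pP)=nH^{p+1}N-H^pT$, which gives \eqref{eq:V}.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

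\subsection{Cutoff functions and volume}
By the Bishop--Gromov theorem \cite{Pet}, $\vol B_R(x_0)$ is at most the volume of a ball of radius $R$ in the simply connected $(n+1)$-dimensional space form of curvature $-K_0$. Therefore $0\le h(M)\le n\sqrt{K_0}$, which is the second inequality of Theorem~A.

To prove the first, fix $a>b>h(M)$. Then
\begin{equation}\label{eq:finite}
\int_Me^{-b\rho}\le 2^{b/k}\sum_{j\ge1}e^{-b(j-1)}\vol B_j(x_0)<\infty.
\end{equation}
For an integer $q\ge3$, define the compactly supported function
\[
\chi_q:=\Big(1-\frac{a\rho}q\Big)_+.
\]
It satisfies $0\le\chi_q\le e^{-a\rho/q}\le1$, and $\chi_q^q\to e^{-a\rho}$ pointwise as $q\to\infty$.

\subsection{The moment inequality}
For even $p\ge n$, let $c_p$ be the positive root of the equation
\begin{equation}\label{eq:root}
\alpha_pt^2=a\beta_pt+k(a+k).
\end{equation}
Since $\alpha_p,\beta_p\to1$ and $t^2-at-k(a+k)=(t-a-k)(t+k)$, we have $c_p\to a+k$ as $p\to\infty$.

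\begin{proposition}\label{prop:moment}
For every even $p\ge n$ and every integer $q>p+2$,
\[
\int_MH^{p+2}\chi_q^q\le c_p^{\,p+2}\int_M\chi_q^{q-p-2}.
\]
\end{proposition}

\begin{proof}
Write $\chi:=\chi_q$ and $\eta:=\chi^q$. Then $\eta=f(\rho)$ for $f(t)=(1-at/q)_+^q$. This $f$ satisfies the hypotheses of Lemma~\ref{lem:cutoff}, and $|\nabla\eta|\le|f'(\rho)|=a\chi^{q-1}$ almost everywhere. Multiply \eqref{eq:divV} by $\eta$ and integrate by parts. Then use \eqref{eq:V}, and Lemma~\ref{lem:cutoff} with $S=H^pP$, whose trace is $nH^p$:
\begin{align*}
n\int_M\big(\alpha_pH^{p+2}-k^2H^p\big)\chi^q
&\le-\int_M\langle\nabla\eta,V\rangle\\
&=-n\beta_p\int_M\langle\nabla\eta,H^{p+1}N\rangle+\int_M\langle\nabla\eta,\divg(H^pP)\rangle\\
&\le na\beta_p\int_M|H|^{p+1}\chi^{q-1}+nak\int_MH^p\chi^{q-1}.
\end{align*}
Put $u:=\chi|H|$ and $d\mu:=\chi^{q-p-2}\,d\!\vol$, so that $0<\mu(M)<\infty$. Since $\chi^q\le\chi^{q-1}\le\chi^{q-2}$, we obtain
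\[
\alpha_p\int_Mu^{p+2}\,d\mu\le a\beta_p\int_Mu^{p+1}\,d\mu+k(a+k)\int_Mu^p\,d\mu.
\]
Define $t\ge0$ by $\int_Mu^{p+2}\,d\mu=t^{p+2}\mu(M)$. H\"older's inequality gives $\int_Mu^j\,d\mu\le t^j\mu(M)$ for $j=p$ and $j=p+1$. Thus
\[
\alpha_pt^{p+2}\le a\beta_pt^{p+1}+k(a+k)t^p.
\]
By \eqref{eq:root}, $t\le c_p$, which is the assertion.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem A]
Fix an even $p\ge n$. For large $q$ we have $a(q-p-2)/q\ge b$, and hence $\chi_q^{q-p-2}\le e^{-b\rho}$. Letting $q\to\infty$ in Proposition~\ref{prop:moment} and applying Fatou's lemma, we get
\[
\int_MH^{p+2}e^{-a\rho}\le c_p^{\,p+2}\int_Me^{-b\rho}.
\]
The last integral is finite by \eqref{eq:finite} and does not depend on $p$. If $c>0$ and the open set $U:=\{|H|>c\}$ is nonempty, it follows that
\[
c\le c_p\left(\frac{\int_Me^{-b\rho}}{\int_Ue^{-a\rho}}\right)^{1/(p+2)}\longrightarrow a+k\qquad\text{as }p\to\infty.
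\]
Therefore $|H|\le a+k$ on $M$. As $a>h(M)$ and $k>\sqrt{K_0}$ were arbitrary, $|H|\le h(M)+\sqrt{K_0}$.
\end{proof}

\begin{remark}
Suppose in addition that $\Ric_M\ge-nK_1$, with $K_1\ge0$. Then $k^2$ may be replaced by $K_1$ in \eqref{eq:divV}, and the constant term in \eqref{eq:root} becomes $ak+K_1$. If $h(M)=0$, letting $a\to0$ gives $|H|\le\sqrt{K_1}$. This contains the compact case recalled in the introduction. It also shows that CMC foliations are minimal whenever $\Ric_M\ge0$ and the sectional curvature has some lower bound. The argument does not decide Conjecture~\ref{conj:sharp} when $h(M)>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKO}
J.~L.~M. Barbosa, K. Kenmotsu, and G. Oshikiri,
\emph{Foliations by hypersurfaces with constant mean curvature},
Math. Z. \textbf{207} (1991), 97--108.

\bibitem{Br}
R. Brooks,
\emph{A relation between growth and the spectrum of the Laplacian},
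Math. Z. \textbf{178} (1981), 501--508.

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy,
\emph{Measure Theory and Fine Properties of Functions},
revised edition, CRC Press, 2015.

\bibitem{MMU}
C. Mantegazza, G. Mascellani, and G. Uraltsev,
\emph{On the distributional Hessian of the distance function},
Pacific J. Math. \textbf{270} (2014), 151--166.

\bibitem{MM}
C. Mantegazza and A.~C. Mennucci,
\emph{Hamilton--Jacobi equations and distance functions on Riemannian manifolds},
Appl. Math. Optim. \textbf{47} (2003), 1--25.

\bibitem{MPR08}
W.~H. Meeks III, J. P\'erez, and A. Ros,
\emph{Stable constant mean curvature surfaces},
Handbook of Geometric Analysis, No.~1, International Press, 2008, 301--380.

\bibitem{MPR16}
W.~H. Meeks III, J. P\'erez, and A. Ros,
\emph{The classification of CMC foliations of $\R^3$ and $\mathbb S^3$ with countably many singularities},
Amer. J. Math. \textbf{138} (2016), 1347--1382.

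\bibitem{Pet}
P. Petersen,
\emph{Riemannian Geometry},
third edition, Graduate Texts in Mathematics 171, Springer, 2016.

\bibitem{SSa}
J.~E. Sampaio and E.~C. da Silva,
\emph{CMC foliations on Euclidean spaces are minimal foliations},
arXiv:2610.20406 (2026).

\bibitem{SSb}
J.~E. Sampaio and E.~C. da Silva,
\emph{Mean curvature bounds for CMC foliations of manifolds with sectional curvature bounded below},
arXiv:2610.42093 (2026).

\end{thebibliography}

\end{document}
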